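\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\flags}{\mathcal{F}l_n}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Intersections of Schubert varieties by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
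Billey and Vakil find the flags in a zero-dimensional intersection of general Schubert varieties by solving nonlinear determinantal equations. We show that linear equations and one eigenvalue problem suffice. This holds over any field, for any number of flags, and in every position for which the intersection is finite. The linear equations give an exact determinantal formula for the resultant of the problem, and their number is governed by a sum $h$ of Schubert intersection numbers. We obtain a randomized algorithm that finds all the flags, with multiplicities, in time polynomial in $h$ and the size of the input. Over $\Q$ this is optimal up to a polynomial for every Schubert problem, because the answer can need $h$ bits. Finally, we show that $h$ can be exponentially large when there is only one solution, and that polynomially many field operations still find that solution.
\end{abstract}

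\maketitle
\tableofcontents

\section{Introduction}

Four general lines in three-space have two common transversals. To find them, one builds a $2\times2$ matrix from the four lines by linear algebra and computes its eigenvectors. We will see that every Schubert problem on the flag manifold can be solved in this way.

Let $\flags$ be the manifold of complete flags in $V=K^n$, where $n\ge2$ and $K$ is any field. A \emph{Schubert problem} is a list $w^1,\dots,w^d\in S_n$ whose lengths add up to $N=\binom n2$. An \emph{instance} is a list $E=(E^1,\dots,E^d)$ of flags, and its solutions are the flags in
\[
X(E)=X_{w^1}(E^1)\cap\dots\cap X_{w^d}(E^d).
\]
A general instance has $c=\int\sigma_{w^1}\cdots\sigma_{w^d}$ solutions, where $\sigma_w$ is the class of $X_w$. Much is now known about this number. Its vanishing can be tested in randomized polynomial time \cite{PR}, and for three flags it has a nonnegative formula \cite{ST} and lies in $\#\mathrm P$ \cite{HY}. These results count the flags without finding them.

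Billey and Vakil \cite[Thm.~5.4]{BV} gave a method for finding them. For general $E$, they use permutation arrays to write down nonlinear determinantal equations for $X(E)$, with no bound on the cost of solving these. Later work gives square systems of nonlinear equations \cite{HHS,HS}. On Grassmannians there are also numerical homotopies \cite{HSS,LMSVV} and an eigenvalue method based on Macaulay matrices \cite{BPT}. We know of no earlier method whose running time on all Schubert problems was shown to be polynomial in the worst-case size of the answer.

Our main result, Theorem~\ref{t:main}, replaces the nonlinear equations by linear ones. Write $s_a$ for the simple transpositions, and put
\begin{equation}\label{e:h}
h^i_{j,a}=\int\sigma_{s_{n-j}}\,\sigma_{s_aw^i}\prod_{k\ne i}\sigma_{w^k},
\qquad h=\sum_{i=1}^d\ \sum_{j,a=1}^{n-1}h^i_{j,a}.
\end{equation}
For each $j$ we construct a vector space $B_j$ of dimension at most $2h$ with $d$ filtrations $B^i_{j,\bullet}$, depending only on the permutations. The equations ask for a linear map
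\begin{equation}\label{e:linear}
T\colon B_j\to V\quad\text{with}\quad T(B^i_{j,a})\subset E^i_a\quad\text{for all }i,a.
\end{equation}
Whenever $X(E)$ is finite, the solutions of \eqref{e:linear} in echelon form display commuting $c\times c$ matrices. Their joint eigenvalues are the coordinates of the flags in $X(E)$, with the correct multiplicities. The same equations detect whether $X(E)$ is finite.

The resulting algorithm is polynomial in $n$, $d$ and $h$, and over $\Q$ the dependence on $h$ cannot be avoided for any Schubert problem. It is natural to hope for an algorithm polynomial in $n$, $d$ and $c$. We show that this is impossible if one counts bit operations over $\Q$. If one counts field operations, we achieve it for $c=1$ and leave the general case open.

Our construction has two sources. The determinant $\theta$ below is a flag version of Schofield's semi-invariant \cite{Schofield}. Belkale \cite{Belkale} and Derksen, Schofield and Weyman \cite{DSW} used its vanishing on pairs of distinct solutions to build bases of invariants. The idea that a sheaf with trivial direct image gives a determinantal Chow form comes from Eisenbud and Schreyer \cite{ES}. We also note that degrees such as $h$ govern the cost of general symbolic homotopy methods \cite{Schost}.

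Section~\ref{s:flags} fixes notation, and Section~\ref{s:theta} introduces $\theta$. We prove the main theorem in Section~\ref{s:main}, and we bound the cost from above and below in Section~\ref{s:cost}. Section~\ref{s:one} treats problems with one solution.

\section{The flag manifold and galleries}\label{s:flags}

We index Schubert varieties as in \cite{BV}. For $w\in S_n$ put $v=ww_{\rm o}$, where $w_{\rm o}$ is the longest permutation, and put $r(a,b)=\#\{k\le b: v(k)\le a\}$. Then
\[
X_w(G)=\{F: \dim(G_a\cap F_b)\ge r(a,b)\text{ for all }a,b\}
\]
has codimension $\ell(w)$, and equality throughout defines the Schubert cell. With this convention $c_1(F_j^*)=\sigma_{s_{n-j}}$. Points are taken over an algebraic closure of $K$.

Fix a Schubert problem. If $c=0$, then every finite $X(E)$ is empty, so \emph{we assume $c>0$}. We use the following transversality theorem: for general $E$, the scheme $X(E)$ consists of $c$ reduced points, all lying in the Schubert cells. This is due to Kleiman \cite{Kleiman} in characteristic $0$, and to Hodges and Yin \cite[Thm.~1.3]{HY} in every characteristic.

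Let $\cP=\flags^d$, and let $I=\{(E,F):F\in X(E)\}$. This is a bundle over $\flags$ whose fiber is a product of Schubert varieties, so it is an integral Cohen--Macaulay variety of dimension $dN$ \cite{Ramanathan}. Hence $I\to\cP$ is finite and flat over the open set where $X(E)$ is finite. We write $m(F)$ for the length of $X(E)$ at $F$.

\smallskip
{\bf Galleries.} Choose a reduced word $s_{a_1}\cdots s_{a_m}$ for $w^iw_{\rm o}$. A \emph{gallery} from $E^i$ to $F$ is a sequence of flags
\[
E^i=G^{i,0},\ G^{i,1},\ \dots,\ G^{i,m}=F
\]
in which $G^{i,k-1}$ and $G^{i,k}$ differ at most in dimension $a_k$. Let $Y$ be the variety of $d$-tuples of galleries, one for each $i$, with a common last flag $F$. It is an iterated $\mathbb P^1$-bundle over $\flags$, so it is smooth and projective of dimension $dN$. The map $Y\to I$ is a family of Bott--Samelson resolutions, and is an isomorphism over the Schubert cells. Thus the map $\pi\colon Y\to\cP$ that records $E$ is generically \'etale of degree $c$.

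Call an open subset of $\cP$ \emph{big} if its complement has codimension at least $2$. Since $Y$ is irreducible, the set $U$ over which $\pi$ has finite fibers is big. Over $U$, the map $\pi$ is finite and flat.

\smallskip
{\bf Pencils.} A \emph{pencil of type $(i,a)$} is a line $\Gamma\subset\cP$ obtained by varying $E^i_a$ and fixing all the other subspaces. A big open set contains the general pencil of each type. Its regular functions are constant, and its line bundles are determined by their degrees on pencils.

As $E$ runs through $\Gamma$, the varieties $X_{w^i}(E^i)$ sweep out birationally a Schubert variety of class $\sigma_{s_aw^i}$ if $s_aw^i<w^i$. Otherwise they do not move, and $h^i_{j,a}=0$ for reasons of degree. In both cases, for $\Gamma\subset U$,
\begin{equation}\label{e:degree}
\deg\bigl(F_j|_{\pi^{-1}(\Gamma)}\bigr)=-h^i_{j,a}.
\end{equation}

\section{The two-point Jacobian}\label{s:theta}

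For flags $G$ and $G'$, let
\[
\fb(G,G')=\{\varphi\in\End V:\varphi(G_a)\subset G'_a\text{ for all }a\},
\qquad \ft(G,G')=\End V/\fb(G,G').
\]
Define $\fp_a(G,G')\supset\fb(G,G')$ by omitting the condition in dimension $a$. The following facts are clear in bases adapted to $G$ and $G'$.
\begin{itemize}
\item $\ft(G,G')$ is the space of families of maps $G_a\to V/G'_a$ compatible with the inclusions.
\item It is filtered by the lines $\Hom(G_a/G_{a-1},G'_b/G'_{b-1})$ with $a<b$.
\item $\fp_a/\fb=\Hom(G_a/G_{a-1},G'_{a+1}/G'_a)$.
\end{itemize}

Let $y,y'\in Y$, and mark the flags of $y'$ with primes. Define $\cT(y,y')$ to be the space of tuples $\varphi^{i,k}\in\ft(G^{i,k},G'^{\,i,k})$ such that $\varphi^{i,k-1}\equiv\varphi^{i,k}$ modulo $\fp_{a_k}$, and such that the last term, in $\ft(F,F')$, is the same for all $i$. Working backwards from $F$, each step adds one line $\fp_a/\fb$. So $\cT$ is a vector bundle of rank $dN$ on $Y\times Y$. Taking first terms gives a map of bundles of equal rank,
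\[
D\colon\cT\longrightarrow\bigoplus_i\ft(E^i,E'^{\,i}).
\]
Both bundles are filtered by external products of line bundles. Therefore
\[
\theta=\det D\in H^0(Y\times Y,L\boxtimes L')
\]
for two line bundles $L,L'$ on $Y$.

On the diagonal, $\cT$ is the tangent bundle of $Y$ and $D=d\pi$. So $L\otimes L'$ is the relative canonical bundle $\omega$ of $\pi$, and $\theta(y,y)$ is the Jacobian. On the other hand,
\begin{equation}\label{e:offdiagonal}
\theta(y,y')=0\quad\text{if }y\ne y'\text{ and }\pi(y)=\pi(y'),
\end{equation}
because the classes of $\mathrm{id}_V$ then form a nonzero element of $\ker D$.

We use Grothendieck's trace $\Tr\colon R\pi_*\omega\to\cO_\cP$ \cite{Hartshorne}. Over $U$ it is a map of bundles $\pi_*\omega\to\cO_U$. Where $\pi$ is \'etale, it sends a section $s$ to $\sum_xs(x)/\theta(x,x)$, the sum being over the fiber.

\begin{lemma}\label{l:trivial}
The spaces $H=H^0(Y,L)$ and $H'=H^0(Y,L')$ have dimension $c$, and are dual under $\langle s,s'\rangle=\Tr(ss')$. The sections $\theta(\cdot,x)$ span $H$, and $\langle\theta(\cdot,x),s'\rangle=s'(x)$. The map $H'\otimes\cO_U\to\pi_*L'|_U$ is an isomorphism.
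\end{lemma}

\begin{proof}
The function $\Tr(ss')$ is regular on $\cP$, so it is constant and may be computed on any general fiber. Computing on the fiber through a general $x$ and using \eqref{e:offdiagonal}, we get
\[
\langle\theta(\cdot,x),s'\rangle=s'(x),\qquad\langle s,\theta(x,\cdot)\rangle=s(x).
\]
These identities then hold for all $x$. So the pairing is perfect, and the $\theta(\cdot,x)$ span $H$. A section vanishing on a general fiber pairs to zero with everything, so $\dim H\le c$. The $c$ sections $\theta(\cdot,x)$ with $x$ in such a fiber are independent by \eqref{e:offdiagonal}. Finally, the trace gives a map $\pi_*L'\to H^*\otimes\cO_U$, and the composite $H'\otimes\cO_U\to\pi_*L'\to H^*\otimes\cO_U$ is an isomorphism. All three bundles have rank $c$, so both maps are isomorphisms.
\end{proof}

Fix $j$ with $1\le j<n$. On $U$, put $\Phi=\pi_*(L'\otimes F_j)$ and $\Psi=\pi_*(L'\otimes V/F_j)$. The lemma gives an exact sequence of vector bundles
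\begin{equation}\label{e:Phi}
0\to\Phi\to\Hom(H,V)\otimes\cO_U\to\Psi\to0,
\end{equation}
in which $T\in\Hom(H,V)=V\otimes H'$ stands for the section $x\mapsto T(\theta(\cdot,x))$. The bundle $\Phi$ has rank $cj$. Since $\pi_*L'$ is trivial, \eqref{e:degree} and Riemann--Roch show that $\Phi$ has degree $-h^i_{j,a}$ on a pencil of type $(i,a)$.

For a vector bundle $W$ on $\cP$, a section $b$ of $L\otimes\Hom(F_j,W)$ on $Y$ defines a map
\[
b^\flat\colon\Phi\to W|_U,\qquad b^\flat(s)=\Tr(bs).
\]
Cramer's rule will supply such sections. Let $A^i(y,y')$ be the composite
\[
\End V\to\ft(E^i,E'^{\,i})\xrightarrow{\ \operatorname{adj}D\ }\cT\to\ft(F,F')\to\Hom(F_j,V/F'_j),
\]
where we suppress the twist by $L\boxtimes L'$. It vanishes on $\fb(E^i,E'^{\,i})$. Applying $\operatorname{adj}(D)D=\theta$ to the tuple of classes of one map $\varphi\in\End V$ gives
\begin{equation}\label{e:cramer}
\sum_iA^i(y,y')(\varphi)f=\theta(y,y')\,\varphi(f)\bmod F'_j\qquad(f\in F_j).
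\end{equation}

The next lemma controls the size of our equations.

\begin{lemma}\label{l:pencil}
We have $\dim H^0\bigl(Y,L\otimes\Hom(F_j,E^i_a/E^i_{a-1})\bigr)\le h^i_{j,a}$ for $1\le a<n$.
\end{lemma}

\begin{proof}
Put $W=E^i_a/E^i_{a-1}$ and $W'=E^i_{a+1}/E^i_a$. All pencils in this proof have type $(i,a)$. Fix one pencil $\Gamma_0\subset U$. On it, $W=\cO(-1)$, and $\Phi$ is a sum of bundles $\cO(-k)$ with $k\ge0$ and $\sum k=h^i_{j,a}$. So $\Hom(\Phi|_{\Gamma_0},W|_{\Gamma_0})$ has dimension $h^i_{j,a}$. It suffices to show that a section $b$ with $b^\flat|_{\Gamma_0}=0$ is zero.

Take a general $y\in Y$, lying over $E$, and vectors $f\in F_j(y)$ and $e\in E^i_a\setminus E^i_{a-1}$. For any $x\in Y$, evaluation at $e$ identifies the line $\fp_a/\fb\subset\ft(E^i,E^i(x))$ with $W'(x)$. Restrict $A^i(y,x)$ to this line and evaluate at $f$. As $x$ varies, we obtain
\[
b'\in H^0(Y,L'\otimes W'^*\otimes V/F_j).
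\]
The connecting map sends $b'$ to a class $\partial b'\in H^1(Y,L'\otimes W'^*\otimes F_j)$. Put
\[
\kappa=\Tr(b\cdot\partial b')\in H^1(\cP,W\otimes W'^*).
\]
The pencils are the fibers of a $\mathbb P^1$-bundle over a connected projective variety, and $W\otimes W'^*$ is its relative canonical bundle. The first direct image of this bundle is trivial, so $\int_\Gamma\kappa$ is the same for all pencils $\Gamma$. If $\Gamma\subset U$, then $\kappa|_\Gamma=b^\flat(\partial b')$, where $\partial$ now comes from \eqref{e:Phi} twisted by $W'^*$ and restricted to $\Gamma$. Taking $\Gamma=\Gamma_0$ shows that the integral is zero.

Now let $\Gamma\subset U$ be the pencil through $E$. The vector $e$ gives a section $\bar e$ of $W'|_\Gamma$ whose only zero is a simple one at $E$. Apply \eqref{e:cramer} with $\varphi=\mathrm{id}_V$ and $y'\in\pi^{-1}(\Gamma)$. Only the $i$th term survives, and we find that $\bar e\,b'$ is the image in $\Psi$ of the constant vector $f\otimes\theta(y,\cdot)\in V\otimes H'$. This vector lies in $\Phi(E)$ by \eqref{e:offdiagonal}.

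Thus $(f\otimes\theta(y,\cdot))/\bar e$ lifts $b'$ on $\Gamma\setminus\{E\}$, and its principal part at $E$ represents $\pm\partial b'$. Taking the residue, $\int_\Gamma\kappa$ is a nonzero multiple of
\[
b^\flat\bigl(f\otimes\theta(y,\cdot)\bigr)=b(y)f.
\]
Hence $b(y)f=0$ for general $y$ and all $f$, so $b=0$.
\end{proof}

\section{Intersecting Schubert varieties}\label{s:main}

Given a basis $e_1,\dots,e_n$ of $V$, put $\Lambda_j=\langle e_{j+1},\dots,e_n\rangle$. The \emph{big cell} is the set of flags with $F_j\cap\Lambda_j=0$ for all $j$. Its affine coordinates $z_{kj}$, $k>j$, are defined by $e_j+\sum_{k>j}z_{kj}e_k\in F_j$. Any finite set of flags lies in the big cell of a general basis.

\begin{theorem}\label{t:main}
For $1\le j<n$ there is a $K$-vector space $B_j\supset H$, with subspaces $0=B^i_{j,0}\subset\dots\subset B^i_{j,n-1}$ for $1\le i\le d$, such that
\begin{equation}\label{e:size}
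\dim B^i_{j,a}/B^i_{j,a-1}=h^i_{j,a},\qquad n\dim B_j=cj+\sum_{i,a}(n-a)h^i_{j,a},
\end{equation}
and such that the following hold for every instance $E$.
\begin{enumerate}
\item[(a)] Let $\Lambda\subset V$ have codimension $j$. The conditions \eqref{e:linear} and $T(H)\subset\Lambda$ form a square linear system. Its determinant $R_j(E,\Lambda)$ vanishes if and only if $F_j\cap\Lambda\ne0$ for some $F\in X(E)$.
\item[(b)] If $X(E)$ is finite, then as a function of $\Lambda$ the determinant $R_j(E,\Lambda)$ is a nonzero constant times $\prod_{F\in X(E)}\det(F_j\to V/\Lambda)^{m(F)}$.
\item[(c)] Suppose that $X(E)$ lies in the big cell. For each $\psi\in H^*$ there is a unique solution of \eqref{e:linear} with
\[
T|_H=e_j\otimes\psi+\sum_{k>j}e_k\otimes Z_{kj}\psi
\]
for some $Z_{kj}\psi\in H^*$. The $c\times c$ matrices $Z_{kj}$, $1\le j<k\le n$, commute, and
\begin{equation}\label{e:charpoly}
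\det\Bigl(\tau-\sum t_{kj}Z_{kj}\Bigr)=\prod_{F\in X(E)}\Bigl(\tau-\sum t_{kj}z_{kj}(F)\Bigr)^{m(F)}.
\end{equation}
\end{enumerate}
\end{theorem}

Billey and Vakil give a sufficient condition for an instance to be general \cite[Cor.~5.5]{BV}. The theorem gives an exact one.

\begin{corollary}\label{c:test}
Choose the basis and the scalars $t_{kj}$ generally. Then $X(E)$ is finite if and only if $R_j(E,\Lambda_j)\ne0$ for all $j$. It consists of $c$ distinct flags if and only if, in addition, the polynomial \eqref{e:charpoly} has distinct roots.
\end{corollary}

{\em Remark.} The matrix in (a) is linear in the coefficients of the equations of $E$ and $\Lambda$, and its determinant has no extraneous factor. Its size equals the degree of $R_j$, so no smaller matrix of linear forms has this determinant. Also, $H\subset B_1$ and \eqref{e:size} give $c\le h$, and then $\dim B_j\le2h$.

\begin{example}
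For the problem of four lines we have $n=4$ and $j=c=2$, and each line contributes $h^i_{2,2}=2$. So \eqref{e:size} predicts five unknown vectors. Here is a system of this shape, where $E^1,\dots,E^4$ now denote the four $2$-planes:
\[
u-q,\ u'-s\in E^1,\qquad u-r,\ u'-p\in E^2,\qquad p,q\in E^3,\qquad r,s\in E^4,
\]
with $u'=u+p-q+s-r$. The vectors $u,u'$ play the role of $T|_H$. In suitable coordinates on $K^2\oplus K^2$, four general planes are $\{(x,0)\}$, $\{(0,x)\}$, $\{(x,x)\}$ and $\{(x,gx)\}$. Eliminating $p,q,r,s$ leaves $u'=(g\oplus g)u$, and the two transversals are the eigenspaces of $g\oplus g$.
\end{example}

We now construct the spaces in the theorem, dropping the subscript $j$. Take $y'\in Y$, a basis vector of $L'_{y'}$, a form $\xi\in(V/F'_j)^*$ and a vector $u\in V$. Define a section $b^i_{y',\xi,u}$ of $L\otimes\Hom(F_j,V)$ by
\[
\eta\bigl(b^i_{y',\xi,u}(y)f\bigr)=\xi\bigl(A^i(y,y')(u\otimes\eta)f\bigr)\qquad(\eta\in V^*,\ f\in F_j).
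\]
Let $B^i_a$ be the span of these sections over all $y'$, all $\xi$, and all $u\in E'^{\,i}_{a+1}$. Put $B=\sum_iB^i_{n-1}$. Each $B^i_a$ is the image of a tensor defined over $K$, so these spaces are defined over $K$.

If $u\in E'^{\,i}_{a+1}$ and $\eta$ kills $E^i_a$, then $u\otimes\eta\in\fb(E^i,E'^{\,i})$. Hence the sections in $B^i_a$ take values in $E^i_a$. In particular $B^i_0=0$, and Lemma~\ref{l:pencil} gives
\begin{equation}\label{e:upper}
\dim B^i_{n-1}\le\sum_ah^i_{j,a}.
\end{equation}
We regard a section of $L$ as a multiple of the inclusion $F_j\to V$. Then \eqref{e:cramer} says that
\begin{equation}\label{e:sum}
\sum_ib^i_{y',\xi,u}=\xi(u)\,\theta(\cdot,y'),
\end{equation}
so $H\subset B$.

Choose a complement $C^i_a$ to $B^i_{a-1}$ in $B^i_a$, and call its dimension $g^i_a$. The solutions of \eqref{e:linear} form the kernel at $E$ of the map
\[
\mu\colon\Hom(B,V)\otimes\cO_\cP\longrightarrow\cE=\bigoplus_{i,a}\Hom(C^i_a,V/E^i_a).
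\]
Theorem~\ref{t:main} will follow from this lemma.

\begin{lemma}\label{l:exact}
We have $g^i_a=h^i_{j,a}$. On a big open set $U'\subset U$, the map $\mu$ is surjective, and restriction to $H$ identifies its kernel with $\Phi$.
\end{lemma}

\begin{proof}
Let $E$ be general, and let $T$ satisfy \eqref{e:linear}. Take $x\in\pi^{-1}(E)$ and a form $\xi$ killing $F_j(x)$. The endomorphism $u\mapsto T(b^i_{x,\xi,u})$ of $V$ sends $E^i_{a+1}$ into $E^i_a$ for every $a$, so it has trace zero. Summing over $i$ and using \eqref{e:sum}, we get $\xi(T(\theta(\cdot,x)))=0$. Thus $T|_H\in\Phi(E)$. Since $\Phi$ is a subbundle, restriction maps the sheaf $\ker\mu$ into $\Phi$ on all of $U$.

Conversely, a local section $s$ of $\Phi$ gives the map $b\mapsto b^\flat(s)$ from $B$ to $V$. This map satisfies \eqref{e:linear} and restricts to $s$ on $H$. Therefore $\ker\mu=\Phi\oplus\cK$ on $U$, where $\cK$ is the sheaf of solutions that kill $H$.

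Let $\cI$ be the image of $\mu$. Choose a big open set $U'\subset U$ on which $\cK$ and $\cI$ are locally free, and restrict to a general pencil of type $(i,a)$. There $\cK$ is a subsheaf of a trivial bundle, so $\deg\cK\le0$. The bundle $\cE$ is the sum of $\cO(1)^{\oplus g^i_a}$ and a trivial bundle. Hence
\[
g^i_a\ \ge\ \deg\cI\ =\ -\deg\Phi-\deg\cK\ \ge\ h^i_{j,a}.
\]
By \eqref{e:upper}, equality holds throughout for all $i$ and $a$. So $\det\cK$ is trivial, and $\det\cI\cong\det\cE$.

The Pl\"ucker coordinates of $\cK$ in $\Hom(B,V)$ are now regular functions on $U'$, so $\cK$ is a constant subspace. Any $T$ in it sends $B^i_{n-1}$ into $E^i_{n-1}$ for all $E\in U'$, and so kills $B^i_{n-1}$. These spaces span $B$, so $\cK=0$.

Finally, $c_1(\cE/\cI)=0$. The torsion of $\cE/\cI$ contributes an effective divisor to this class, and the torsion-free quotient is globally generated. So both contributions vanish. After shrinking $U'$ to another big open set, $\cE/\cI$ is a globally generated bundle with trivial determinant, and hence is trivial. But $V/E^i_a$ has no nonzero map to $\cO$ when $a\ge1$. So $\cE/\cI=0$ on $U'$.
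\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Counting ranks in Lemma~\ref{l:exact} gives \eqref{e:size}. The condition $T(H)\subset\Lambda$ adds $cj$ equations, so the system in (a) is square. For $E\in U'$, its determinant is a nonzero factor, independent of $\Lambda$, times the determinant of
\begin{equation}\label{e:fiber}
H^0(\pi^{-1}(E),L'\otimes F_j)\longrightarrow H^0(\pi^{-1}(E),L'\otimes V/\Lambda).
\end{equation}
This proves (a) over $U'$.

Let $\Sigma$ be the set of all pairs $(E,\Lambda)$ such that $F_j\cap\Lambda\ne0$ for some $F\in X(E)$. It is the image of a bundle of Schubert divisors over $Y$, so it is closed and irreducible, and it maps onto $\cP$. Thus $\Sigma$ is the closure of its part over $U'$. The same is true of the hypersurface $R_j=0$, because $U'$ is big. This proves (a) for all $E$.

By \eqref{e:fiber}, for general $E$ the ratio $R_j(E,\Lambda)/R_j(E,\Lambda')$ is the norm, from $I$ to $\cP$, of the function $\det(F_j\to V/\Lambda)/\det(F_j\to V/\Lambda')$. Both sides are regular wherever $X(E)$ is finite and $R_j(E,\Lambda')\ne0$. The norm of a finite flat map commutes with passing to a fiber, so (b) follows.

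By (a), the instances in (c) form the open set where all $R_j(E,\Lambda_j)$ are nonzero. On this set $X(E)$ is proper and affine, hence finite. The square system is invertible, so $T|_H$ modulo $\Lambda_j$ may be prescribed freely and determines $T$. The matrices $Z_{kj}$ are therefore well defined and regular in $E$.

For general $E$ we have $T|_H\in\Phi(E)$, so $Z_{kj}$ is multiplication by $z_{kj}$ on $H^*=H^0(\pi^{-1}(E),L')$. Thus the matrices commute, and the left side of \eqref{e:charpoly} is the norm of $\tau-\sum t_{kj}z_{kj}$ from $I$ to $\cP$. Both statements extend to the whole open set by density.
\end{proof}

\section{The cost of a Schubert problem}\label{s:cost}

We write $\poly$ for a polynomial bound that does not depend on the Schubert problem. By Monk's rule, $\sigma_w$ is a summand of $(\sigma_{s_1}+\dots+\sigma_{s_{n-1}})^{\ell(w)}$, and the $N$th power of this sum has degree $N!$. Hence $h\le dn^2N!$, and $\log h\le\poly(n,d)$.

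Random elements will be drawn from a subset of $K$ of size $2^{\poly(n,d)}$. If $K$ is too small, we first replace it by an extension. The algorithm does not need to know $c$ or $h$ in advance.

\begin{theorem}\label{t:algorithm}
There is a randomized algorithm, with error probability at most $2^{-nd}$, that takes a Schubert problem and any instance $E$, decides whether $X(E)$ is finite, and if so returns a basis and matrices $Z_{kj}$ satisfying \eqref{e:charpoly}. It uses $\poly(n,d,h)$ operations in $K$. Over $\Q$, its bit complexity is polynomial in $n$, $d$, $h$ and the length of the input.
\end{theorem}

Over $\Q$, traces of these matrices then give the flags in polynomial time, as rational expressions in the roots of one polynomial \cite{Rouillier}.

\begin{proof}
We parametrize a dense open subset of $Y$ by an affine space. Let $F$ be spanned by the columns of a lower unitriangular matrix $g$. Work backwards along each gallery, obtaining $g_{i,k-1}$ from $g_{i,k}$ by right multiplication by the block $\left(\begin{smallmatrix}t&1\\1&0\end{smallmatrix}\right)$ in positions $a_k,a_k+1$, with a new variable $t$ each time.

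Write $\varepsilon_{ba}$ for the matrix units. A basis of $\cT$ consists of the tuples of classes of $g'\varepsilon_{ba}g^{-1}$ for $b>a$, together with one tuple for each step $(i,k)$. The latter has $\varphi^{i,l}=g'_{i,k}\,\varepsilon_{a_k+1,a_k}\,g_{i,k}^{-1}$ for $l<k$, and all other terms zero. So the entries of $D$, and those of $\theta$ and the sections $b^i_{y',\xi,u}$, are polynomials of degree $\poly(n,d)$ that can be evaluated in polynomial time. Here $\xi$ and $u$ run through the bases given by $g'$ and $g'_{i,0}$.

Choose random pairs $(y_1,y'_1),(y_2,y'_2),\dots$. Form the matrix whose columns are the sections $\theta(\cdot,y'_l)$ and $b^i_{y'_l,\xi,u}$, evaluated at all the points $y_k$. Each of the spaces $H$, $B^i_{j,a}$ and $B_j$ has its own set of columns. Stop when a new pair increases the rank of none of these sets. This takes $\poly(n,d,h)$ rounds, since $\dim B_j\le2h$.

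Suppose that one of these ranks is less than the dimension of its space, and take a maximal nonsingular submatrix in those columns. Some minor that borders it by a row from a new $y$ and a column from a new $y'$ is a nonzero polynomial in $(y,y')$. Otherwise every generator would be a combination of the chosen columns. This minor has degree $\poly(n,d)$, so by the Schwartz--Zippel lemma we are very unlikely to stop early.

When all the ranks are full, evaluation embeds $B_j$ in a coordinate space, and the columns span the images of the required subspaces. Now choose a random basis of $V$, and apply Corollary~\ref{c:test} and Theorem~\ref{t:main}(c). Over $\Q$, all of this is linear algebra on matrices of polynomial size with entries of polynomial length.
\end{proof}

The next theorem shows that no algorithm over $\Q$ can do more than polynomially better in the worst case, on any Schubert problem. Let $\hgt$ be the absolute logarithmic Weil height. The sum $\sum_Fm(F)\hgt z_{kl}(F)$ is the logarithm of the Mahler measure of the primitive integer multiple of $\prod_F(\tau-z_{kl}(F))^{m(F)}$. It is therefore a lower bound for the number of bits in that polynomial.

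\begin{theorem}\label{t:lower}
Every Schubert problem with $c>0$ has an instance, given by integers with $\poly(n,d)$ bits, such that $X(E)$ lies in the standard big cell and
\[
\sum_{k>l}\ \sum_{F\in X(E)}m(F)\hgt z_{kl}(F)\ \ge\ h.
\]
\end{theorem}

\begin{proof}
Let $\delta=h^i_{j,a}$ be the largest term of $h$, so that $h\le dn^2\delta$. For general $\Lambda$ and $\Lambda'$, the divisors of $R_j(\cdot,\Lambda)$ and $R_j(\cdot,\Lambda')$ have no common component. Indeed, each component of the first contains a point with $X(E)$ finite, and the second avoids these points. By a change of basis we may take $\Lambda$ and $\Lambda'$ to be coordinate subspaces.

Let $E(t)$ be a pencil of type $(i,a)$, and put $f(t)=R_j(E(t),\Lambda)$ and $g(t)=R_j(E(t),\Lambda')$. For a general pencil, $f$ and $g$ are coprime of degree $\delta$, and $X(E(0))$ lies in the standard big cell. These conditions amount to the nonvanishing of a polynomial of degree $\poly(n,d,h)$. So they hold for a pencil given by integers with $\poly(n,d)$ bits.

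By Theorem~\ref{t:algorithm}, the linear system can be written with $\poly(n,d,h)$ bits. Scale $f$ and $g$ by a common factor so that their coefficients are integers with no common divisor. Their resultant $\rho\ne0$ then has $\poly(n,d,h)$ bits.

Let $t$ be uniform in $\{1,\dots,M\}$. The integer $\gamma=\gcd(f(t),g(t))$ divides $\rho$. For each prime $p$, one of $f,g$ is nonzero modulo $p$. Hence
\[
v_p(\gamma)\le\sum_\alpha\min\bigl(v_p(t-\alpha),v_p(\rho)\bigr),
\]
where $\alpha$ runs over the at most $\delta$ roots of that polynomial that are $p$-adically integral. For each integer $k\ge0$, at most $M/p^{k+1}+1$ values of $t$ have $v_p(t-\alpha)>k$. So the mean of $\log\gamma$ is at most $\delta\beta$, where
\[
\beta=\sum_{p\mid\rho}\frac{\log p}{p-1}+\frac{\log|\rho|}{M}.
\]
The sum over primes is $O(1+\log\log(3|\rho|))$ by Mertens' estimate. Thus $\beta\le\poly(n,d)$ once $M\ge\log|\rho|$.

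At least half of the values of $t$ have $\log\gamma\le2\delta\beta$. All but $M/8+\delta$ values are at distance at least $M/(16\delta)$ from every complex root of $f$. All but $h$ values have $X(E(t))$ in the standard big cell, and all but $\delta$ have $g(t)\ne0$. For a suitable $M=2^{\poly(n,d)}$, some $t$ has all four properties, and
\[
\hgt\frac{f(t)}{g(t)}\ \ge\ \delta\Bigl(\log\frac M{16\delta}-2\beta\Bigr)\ \ge\ (n^2+1)h.
\]

By Theorem~\ref{t:main}(b), $f(t)/g(t)$ is the product over $X(E)$, with multiplicities, of a ratio of two Pl\"ucker coordinates of $F_j$. Each ratio has height at most $\sum_{k>l}\hgt z_{kl}(F)+\log j!$. Since $c\log j!\le n^2h$, the theorem follows.
\end{proof}

\section{A key example: problems with one solution}\label{s:one}

The number $h$ can be far larger than $c$.

\begin{example}\label{ex:exponential}
Let $n=3k$ with $k\ge2$, and let $\lambda=(k,k-1,\dots,1)$. Take $X_{w^1}$ and $X_{w^2}$ to be the preimages of Schubert varieties of class $\sigma_\lambda$ in the Grassmannian $G(k,n)$. Take $X_{w^3}$ to map birationally onto a Schubert variety of class dual to $\sigma_{2\lambda}$. Then $c=c_{\lambda,\lambda}^{2\lambda}=1$.

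Form $\lambda^+$ by adding a box to the first row of $\lambda$, and $\lambda^-$ by removing the box in the last row. Removing that box replaces $w^2$ by some $s_aw^2$, so Pieri's rule gives $h\ge h^2_{k,a}\ge c_{\lambda^+,\lambda^-}^{2\lambda}$.

By \cite{PRV}, this coefficient is the dimension of the space of vectors of weight $2\lambda-\lambda^+$ in the $GL_k$-module $V_{\lambda^-}$ that are killed, for each $r$, by the power $\lambda^+_r-\lambda^+_{r+1}+1$ of the $r$th raising operator. That weight is $\lambda^-$ minus the sum of the simple roots. Both $\lambda^+$ and $\lambda^-$ are strictly decreasing. So the conditions are vacuous, and the weight space is the same as in the Verma module. Its dimension is the number of ways to cut a path of $k-1$ simple roots into intervals. Hence $h\ge2^{k-2}$.
\end{example}

With Theorem~\ref{t:lower}, this gives the following.

\begin{corollary}
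There are triple intersections in $\flags$, given by $\poly(n)$ bits, whose unique solution needs at least $2^{n/3-2}$ bits. In particular, no algorithm can write out the solutions of Schubert problems over $\Q$ in time polynomial in $c$ and the length of the input.
\end{corollary}

Field operations are a different matter. For triple intersections in Grassmannians with $c=1$, Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} construct the solution by sums and intersections of subspaces. We treat all problems with $c=1$ on the flag manifold. Our use of birationality to force functions to be constant follows \cite{BKR}.

\begin{theorem}\label{t:one}
Suppose that $c=1$, and that $K$ has characteristic $0$ or is finite. Let $E$ be any instance for which $X(E)$ is a single flag lying in the Schubert cells. After a randomized polynomial-time computation that depends only on the permutations, this flag can be found with $\poly(n,d)$ field operations.
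\end{theorem}

\begin{proof}
We first choose the reduced words so that galleries become arrays of subspaces, as in \cite{Magyar}. Let $v$ and $r(a,b)$ be as in Section~\ref{s:flags}, for $w=w^i$. Start with $G^{(n)}=E^i$. For $b=n,\dots,2$, pass from $G^{(b)}$ to $G^{(b-1)}$ by changing the dimensions $r(v(b),b),\dots,b-1$ in this order. The subspaces in the gallery are then $S^i_{a,b}=G^{(b)}_{r(a,b)}$. They increase with $a$ and $b$, and $S^i_{n,b}=F_b$. On the Schubert cell, $S^i_{a,b}=E^i_a\cap F_b$.

Let $\Pi$ be the poset formed by $d$ chains $(i,1)<\dots<(i,n)$ with their tops identified. By a \emph{diagram} we mean a commutative diagram of vector spaces indexed by $\Pi\times\{1,\dots,n\}$. An instance gives the diagram $M(E)$ with $E^i_a$ in each position $(i,a,b)$. A point $y$ over $E$ gives a subdiagram $S_y$ and a quotient $Q_y=M(E)/S_y$. A map $S_y\to Q_{y'}$ is a compatible family of maps $S^i_{a,b}\to V/S'^{\,i}_{a,b}$ that vanishes for $b=n$. So $\Hom(S_y,Q_{y'})$ embeds in the kernel of $D$ at $(y,y')$.

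Since $c=1$, we may identify $\pi^{-1}(U)$ with $U$. By Lemma~\ref{l:trivial}, $\theta$ is a section of $L$ times a section of $L'$, and $\theta(y,y)$ does not vanish on $U$. Hence
\begin{equation}\label{e:nohom}
\Hom(S_y,Q_{y'})=0\qquad(y,y'\in U).
\end{equation}

Let $y'$ lie in the Schubert cells, and put $Q=Q_{y'}$. For a diagram $J$ and $p\in\Pi$, let $J_p$ be the corresponding chain of $n$ spaces. Then $\Hom(J,Q)$ is the kernel of the usual map
\[
\Delta_{y'}(J)\colon\bigoplus_p\Hom(J_p,Q_p)\longrightarrow\bigoplus_{q\text{ covers }p}\Hom(J_p,Q_q).
\]
The chain $Q_{(i,a)}$ is the sum, over $l\le a$, of the interval modules supported on $[1,v^{-1}(l)-1]$. The maps from $J_p$ to the interval module on $[1,b]$ form the space $J_{p,b}^*$. So the transpose of $\Delta_{y'}(J)$ is a fixed block matrix in the structure maps of $J$, and its size depends only on the dimensions of $J$.

For $y$ in the Schubert cells, $(S_y)_{(i,a)}$ is the sum, over $l\le a$, of the interval modules on $[v^{-1}(l),n]$. The top of $\Pi$ thus contributes $N$ to the source of $\Delta_{y'}(S_y)$. Along the rest of the $i$th chain, the target exceeds the source by
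\[
\#\{l<l':v^{-1}(l)<v^{-1}(l')\}=\ell(w^i).
\]
So $\Delta_{y'}(S_y)$ is square for every $y$. By \eqref{e:nohom}, it is invertible when $y,y'\in U$.

Choose a random $y_0$ in the chart of Section~\ref{s:cost} with $\theta(y_0,y_0)\ne0$. It lies in the Schubert cells, and in $U$ by Zariski's main theorem. Let $\cA$ be the free algebra with generators for the projections onto the positions of a diagram, for its structure maps, and for the blocks of the inverse transpose of $\Delta_{y_0}$. It acts on the bundle $S$ over $U$. The characteristic polynomial of each element of $\cA$ has coefficients that are regular on $U$, and hence constant. By the Brauer--Nesbitt theorem, all the $\cA$-modules $S_y$ with $y\in U$ have the same composition factors.

Let $J_0$ be the sum of the layers of the radical filtration of $S_{y_0}$. It is the direct sum of these factors. It can be computed in polynomial time, because the radical of a matrix algebra is the kernel of the trace form in characteristic $0$, and is found by \cite{Ronyai} over a finite field.

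Now let $y$ be the point over the given $E$, and let $J$ be a composition factor of $S_y$. The matrix $\Delta_{y_0}(J)$ has an inverse supplied by $\cA$. So it is square, and then $\Delta_y(J)$ is square too. The invertible matrix $\Delta_y(S_y)$ is block triangular with these square diagonal blocks, so each of them is invertible. Therefore $\Hom(J_0,Q_y)=0$.

Put $M^0=0$, and let $M^{k+1}/M^k$ be the sum of the images of all maps of diagrams $J_0\to M(E)/M^k$. Each step is a linear system of polynomial size. Since $\Hom(J_0,Q_y)=0$, we have $M^k\subset S_y$ for all $k$. If $M^k\ne S_y$, then the first term of a composition series of $S_y$ that is not contained in $M^k$ gives a nonzero map $J_0\to S_y/M^k$. So the sequence reaches $S_y$ in at most $dn^3$ steps, and $S_y$ contains the flag $F$.
\end{proof}

We have not been able to extend Theorem~\ref{t:one} to larger $c$.

\bigskip
\noindent{\bf Question:} Can the matrices $Z_{kj}$ always be computed with $\poly(n,d,c)$ field operations?

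\end{document}
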